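\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\cat{{\rm Cat}_{(\infty,1)}}
\def\bicat{{\rm Cat}_{(\infty,2)}}
\def\Map{{\rm Map}}
\def\Fun{{\rm Fun}}
\def\End{{\rm End}}
\def\Corr{{\rm Corr}}
\def\funopl{{\rm Fun}^{\rm opl}}
\def\cocart{{\rm Cocart}^{\rm lax}}
\def\cart{{\rm Cart}^{\rm opl}}
\def\op{{\rm op}}
\def\id{{\rm id}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
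\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bG{\mathbb{G}}
\def\bX{\mathbb{X}}

\begin{document}

\title{Duoidal $\infty$-categories as endomorphisms of monoidales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Torii proved that the endomorphisms of a map $\mathcal{O}$-monoidale in an $\mathcal{O}$-monoidal $(\infty,2)$-category form a coCartesian $(\Delta^{\rm op},\mathcal{O})$-duoidal $\infty$-category. We remove the adjointness hypothesis and prove a converse. For an arbitrary $\mathcal{O}$-monoidale, we determine which full monoidal subcategories of its endomorphism $\infty$-category are duoidal. We then show that every coCartesian $(\Delta^{\rm op},\mathcal{O})$-duoidal $\infty$-category is such a subcategory, and that the monoidale can be taken to be a map monoidale. Finally, we show that the inclusion cannot always be made strong monoidal for convolution.
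\end{abstract}

\maketitle

\section{Introduction}

A duoidal category carries two monoidal structures and an interchange law which need not be invertible. The notion is due to Aguiar and Mahajan \cite{AM}, and its present name to Street \cite{Street2}. One general source of examples is the following. Let $A$ be a pseudomonoid, or monoidale, in a monoidal bicategory. It is called a map monoidale if its multiplication $m$ and its unit have right adjoints. In that case the endomorphisms of $A$ form a duoidal category under composition and the convolution product $m(f\otimes g)m^R$. This construction appears in \cite{Street2}, and it is the setting of the Hopf theory of B\"ohm and Lack \cite{BL}.

Torii introduced duoidal $\infty$-categories in \cite{Torii1,Torii2} and built examples from operadic modules in \cite{Torii3}. In \cite{Torii4} he extended the construction above to higher categories. Fix an $\infty$-operad $\cO^{\otimes}$ over a perfect operator category. To each $\cO$-monoidale $A$ in an $\cO$-monoidal $(\infty,2)$-category $\cZ$, he associates a monoid $\cZ(A,A)^{\otimes}_{\bullet}$ in $\infty$-operads over $\cO^{\otimes}$. His main theorem \cite[Theorem~1.1]{Torii4} says that this monoid is a coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category if $A$ is a map $\cO$-monoidale. More recently, Perutka \cite[Theorem~C]{Perutka} constructed an operad structure on the morphisms between any two algebras in a monoidal $(\infty,n)$-category.

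Our aim is to turn Torii's family of examples into a description of all coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-categories. The first step is to replace his hypothesis by a necessary and sufficient condition. We call a full subcategory of $\cZ(A,A)$ composition-closed if it contains the identities and is closed under equivalences and composition.

\begin{theorem}[cf.~Theorem~\ref{thm:criterion}]\label{thm:intro-criterion}
Let $A$ be any $\cO$-monoidale in an $\cO$-monoidal $(\infty,2)$-category $\cZ$, and let $\cW\subset\cZ(A,A)$ be composition-closed. The induced structure makes $\cW$ a coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category if and only if the relative Kan extensions {\rm (K1)} of Definition~\ref{def:K} exist and satisfy the stability condition {\rm (K2)}.
\end{theorem}

For a map monoidale and $\cW=\cZ(A,A)$ both conditions are automatic, and we recover Torii's theorem. They also hold for monoidales which are not map monoidales. For instance, the accessible endofunctors of a presentably $\cO$-monoidal $\infty$-category form a duoidal $\infty$-category (Proposition~\ref{prop:accessible}).

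Our principal result is that this construction is exhaustive, even if only map monoidales are allowed.

\begin{theorem}[cf.~Theorem~\ref{thm:embedding}]\label{thm:intro-embedding}
Let $D$ be any small coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category. There are an $\cO$-monoidal $(\infty,2)$-category $\cZ$ and a map $\cO$-monoidale $A$ in $\cZ$ such that $D$ is equivalent, as a duoidal $\infty$-category, to a composition-closed subcategory of $\cZ(A,A)$ with its induced structure.
\end{theorem}

The inclusion $D\to\cZ(A,A)$ is strong monoidal for composition, and it induces equivalences on all spaces of $\cO$-multimorphisms. The $\cO$-monoidal products of $D$ are therefore the reflections of convolution products into $D$. The two theorems together characterize duoidal $\infty$-categories (Corollary~\ref{cor:characterization}). Our last theorem shows that the reflections cannot be dispensed with. Recall that a duoidal $\infty$-category is normal if the canonical map between its two units is invertible.

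\begin{theorem}[cf.~Theorem~\ref{thm:normal}]\label{thm:intro-normal}
Let $\cO^{\otimes}$ be a reduced symmetric $\infty$-operad, and let $D$ be normal. The inclusion in Theorem~\ref{thm:intro-embedding} can be chosen to be strong $\cO$-monoidal if and only if all the interchange maps of $D$ are invertible.
\end{theorem}

Theorem~\ref{thm:intro-criterion} is formal in nature. It abstracts the convolution and reflection theorems of Day \cite{Day1,Day2}, and examples like Proposition~\ref{prop:accessible} are known for ordinary categories \cite{GLF}. We know of no earlier form of Theorem~\ref{thm:intro-embedding}, even for ordinary duoidal categories. The nearest result is the passage to presheaves of Booker and Street \cite{BS}, whose target is not given as the endomorphism category of a monoidale. Our proof borrows three ideas. A monoid acts faithfully on itself, as in Cayley's theorem. Lax transformations can be made strict by passing to lax limits \cite{Street1}. Monoidal equipments give monoidal bicategories \cite{Shulman2}; for this step we rely on a theorem of Loubaton \cite{Loubaton}.

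There are two parts. Part~1 concerns arbitrary monoidales: \S\ref{sec:review} fixes the definitions and \S\ref{sec:criterion} proves Theorem~\ref{thm:intro-criterion}. Part~2 concerns the converse. In \S\ref{sec:equipments} we obtain map monoidales from monoidal equipments, and in \S\ref{sec:regular} we let a duoidal $\infty$-category act on itself. In \S\ref{sec:embedding} we combine these to prove Theorem~\ref{thm:intro-embedding}, postponing one proposition to \S\ref{sec:deferred}. Theorem~\ref{thm:intro-normal} is proved in \S\ref{sec:normal}.

\begin{notation}
Throughout, $\cO^{\otimes}$ is a small $\infty$-operad over a perfect operator category $\Phi$ \cite{Barwick}, with underlying $\infty$-category $\cO$. We abbreviate $\cB=\cO^{\otimes}$. An \emph{operation} is an active morphism of $\cB$ with target in $\cO$. Every active morphism $\phi:a\to b$ amounts to a family of operations $\phi_j:a^j\to b_j$ indexed by the entries of $b$. For an $\infty$-category over $\cB$, we write $\Map^{\phi}(x,y)$ for the space of morphisms lying over $\phi$.

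The underlying $(\infty,1)$-category of an $(\infty,2)$-category $\cX$ is $u_1\cX$. As in \cite{Torii4}, $\funopl([n],\cX)$ is the $\infty$-category of functors $[n]\to\cX$ and oplax transformations. We write $\cocart(Y)$ and $\cart(Y)$ for the \emph{full} subcategories of $(\cat)_{/Y}$ spanned by the coCartesian and the Cartesian fibrations. We enlarge the universe when necessary. In particular, the $(\infty,2)$-category in Theorem~\ref{thm:intro-embedding} is large.
\end{notation}

\part{Duoidal endomorphisms of arbitrary monoidales}

The endomorphisms of any monoidale form an $\infty$-operad compatible with composition. In this part we determine when this $\infty$-operad, or a full suboperad of it, is monoidal.

\section{Duoidal $\infty$-categories and monoidales}\label{sec:review}

In this section we recall the definitions from \cite{Torii4} in the form in which we use them.

A \emph{virtual duoidal $\infty$-category} is a $\Delta^{\op}$-monoid in $\infty$-operads over $\cB$. Thus it is a simplicial object $D_{\bullet}$ with $D_0\simeq\cB$ and $D_n\simeq D_1\times_{\cB}\cdots\times_{\cB}D_1$. We refer to the monoid structure as composition. If $D_1\to\cB$ is a coCartesian fibration, then $D_{\bullet}$ is a \emph{coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category}, or briefly a \emph{duoidal $\infty$-category}. The simplicial operators are not required to preserve coCartesian morphisms.

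\begin{definition}
An \emph{embedding} is a map of virtual duoidal $\infty$-categories which is fully faithful in degree $1$. An embedding of duoidal $\infty$-categories is \emph{strong} if it preserves coCartesian morphisms.
\end{definition}

For a simplicial $\infty$-category $X_{\bullet}$ over $\cB$ and a section $A:\cB\to X_0$, we put
\[ \End_X(A)_n=X_n\times_{X_0^{n+1}}\cB, \]
where the power is formed over $\cB$.

An $\cO$-monoidal $(\infty,2)$-category is an $\cO$-monoid $\cZ:\cB\to\bicat$. We denote its values by $\cZ_a$ and $\phi_*$. An $\cO$-monoidale is an $\cO$-algebra $A$ in $u_1\cZ$. It has objects $A_a\in\cZ_a$ and structure morphisms
\[ \mu_{\phi}:\phi_*A_a\longrightarrow A_b\qquad(\phi:a\to b), \]
with $\mu_{\psi\phi}\simeq\mu_{\psi}\circ\psi_*\mu_{\phi}$. It is a map $\cO$-monoidale if every $\mu_{\phi}$ has a right adjoint $\mu_{\phi}^R$. By \cite[Definition~6.1 and Proposition~6.2]{Torii4},
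\[ \cZ(A,A)^{\otimes}_{\bullet}=\End_{\funopl([\bullet],\cZ)^{\otimes}}(A)_{\bullet} \]
is a virtual duoidal $\infty$-category for every $A$. We write $\cZ(A,A)$ for the underlying $\infty$-category of the $\infty$-operad $\cZ(A,A)^{\otimes}_1$.

An object of $\cZ(A,A)^{\otimes}_1$ over $a$ is a $1$-morphism $f:A_a\to A_a$. A morphism $f\to g$ over $\phi:a\to b$ is an oplax square from $\phi_*f$ to $g$ with both sides equal to $\mu_{\phi}$. Hence
\begin{equation}\label{eq:maps}
\Map^{\phi}(f,g)\simeq\Map_{\cZ_b(\phi_*A_a,A_b)}(\mu_{\phi}\circ\phi_*f,\ g\circ\mu_{\phi});
\end{equation}
compare the proof of \cite[Lemma~4.5]{Torii4}. Morphisms compose by pasting. The composite of $\alpha$ over $\phi$ and $\beta$ over $\psi$ is
\begin{equation}\label{eq:pasting}
(\beta\circ\psi_*\mu_{\phi})\cdot(\mu_{\psi}\circ\psi_*\alpha).
\end{equation}

\begin{definition}
A full subcategory $\cW\subset\cZ(A,A)$ is \emph{composition-closed} if it is closed under equivalences and each fiber $\cW_b$, $b\in\cO$, contains the identity and is closed under composition. For $a\simeq(a_i)$ we put $\cW_a=\prod_i\cW_{a_i}$. We let $\cW^{\otimes}_n\subset\cZ(A,A)^{\otimes}_n$ be the full subcategory on the $n$-tuples of objects of the $\cW_a$.
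\end{definition}

Then $\cW^{\otimes}_{\bullet}$ is a virtual duoidal $\infty$-category. Every embedding into $\cZ(A,A)^{\otimes}_{\bullet}$ is an equivalence onto some $\cW^{\otimes}_{\bullet}$.

\section{Kan extensions and duoidal $\infty$-categories}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:intro-criterion} and apply it, first to map monoidales and then to presentable $\infty$-categories.

Let $k:x\to y$, $p:x\to z$ and $q:y\to z$ be $1$-morphisms of an $(\infty,2)$-category, and let $\cT$ be a class of $1$-morphisms $y\to z$. We say that $\alpha:p\Rightarrow qk$ is \emph{$\cT$-universal} if
\[ \Map(q,t)\longrightarrow\Map(p,tk),\qquad\beta\longmapsto(\beta k)\cdot\alpha, \]
is an equivalence for every $t\in\cT$. When $\cT$ contains all $1$-morphisms, this says that $q$ is a left Kan extension of $p$ along $k$.

\begin{definition}\label{def:K}
We consider two conditions on a composition-closed $\cW\subset\cZ(A,A)$.
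\begin{itemize}
\item[(K1)] For every operation $\phi:a\to b$ and every $f\in\cW_a$, there are $g\in\cW_b$ and a $\cW_b$-universal $2$-morphism $\alpha_{\phi,f}:\mu_{\phi}\circ\phi_*f\Rightarrow g\circ\mu_{\phi}$.
\end{itemize}
The pair $(g,\alpha_{\phi,f})$ is unique up to equivalence. For any active $\phi$ we define it by applying (K1) to each of the operations $\phi_j$.
\begin{itemize}
\item[(K2)] For every active $\phi:a\to b$, every operation $\psi:b\to c$ and every $f\in\cW_a$, the $2$-morphism
\[ \mu_{\psi}\circ\psi_*\alpha_{\phi,f}:\ \mu_{\psi\phi}\circ(\psi\phi)_*f\Longrightarrow(\mu_{\psi}\circ\psi_*g)\circ\psi_*\mu_{\phi} \]
is universal for the class $\{w\circ\mu_{\psi}\mid w\in\cW_c\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $A$ be an $\cO$-monoidale in $\cZ$, and let $\cW\subset\cZ(A,A)$ be composition-closed. Then $\cW^{\otimes}_{\bullet}$ is a duoidal $\infty$-category if and only if {\rm (K1)} and {\rm (K2)} hold. In this case the morphisms $\alpha_{\phi,f}$ are coCartesian.
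\end{theorem}

\begin{proof}
A morphism $\alpha:f\to g$ of $\cW^{\otimes}_1$ over $\phi:a\to b$ is coCartesian if and only if
\begin{equation}\label{eq:test}
\alpha^*:\Map^{\chi}(g,w)\longrightarrow\Map^{\chi\phi}(f,w)
\end{equation}
is an equivalence for all $\chi:b\to c$ and $w\in\cW_c$. By (\ref{eq:maps}) and (\ref{eq:pasting}), for a fixed $\chi$ this says that $\mu_{\chi}\circ\chi_*\alpha$ is universal for $\{w\circ\mu_{\chi}\mid w\in\cW_c\}$.

Suppose that $\cW^{\otimes}_1\to\cB$ is a coCartesian fibration. Taking $\chi=\id$ gives (K1). For active $\phi$, the mapping spaces over $\phi$ are products of those over the $\phi_j$, so $\alpha_{\phi,f}$ is locally coCartesian. It is therefore coCartesian, which gives (K2).

Conversely, assume (K1) and (K2). Inert morphisms have coCartesian lifts, so it suffices to show that $\alpha=\alpha_{\phi,f}$ is coCartesian for active $\phi$. Both sides of (\ref{eq:test}) are products over the entries of $c$, so we may assume that $c\in\cO$. Write $\chi=\psi\rho$ with $\rho$ inert and $\psi$ an operation. Write $\rho\phi=\phi'\rho'$ with $\rho'$ inert and $\phi'$ active. The operations making up $\phi'$ are among those making up $\phi$, so $\alpha$ restricts to $\alpha_{\phi',\rho'_*f}:\rho'_*f\to\rho_*g$. Since inert morphisms are coCartesian, (\ref{eq:test}) is identified with
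\[ \Map^{\psi}(\rho_*g,w)\longrightarrow\Map^{\psi\phi'}(\rho'_*f,w). \]
This map is an equivalence by (K2).
\end{proof}

Next, let $A$ be a map $\cO$-monoidale, and put
\[ \circledast_{\phi}f=\mu_{\phi}\circ\phi_*f\circ\mu_{\phi}^R. \]
If $k\dashv k^R$ has unit $\eta$, then $p\eta:p\Rightarrow(pk^R)k$ is a left Kan extension for every $p$ \cite[Lemma~4.1]{Torii4}. Functors of $(\infty,2)$-categories and postcomposition preserve $2$-morphisms of this form. Hence $\cW=\cZ(A,A)$ satisfies (K1) and (K2), with $g=\circledast_{\phi}f$. This is \cite[Theorem~1.1]{Torii4}. For general $\cW$, the equivalence $\Map^{\phi}(f,w)\simeq\Map(\circledast_{\phi}f,w)$ translates the theorem as follows.

\begin{corollary}\label{cor:reflective}
Let $A$ be a map $\cO$-monoidale, and let $\cW\subset\cZ(A,A)$ be composition-closed. Then $\cW^{\otimes}_{\bullet}$ is duoidal if and only if the following conditions hold.
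\begin{itemize}
\item[(R1)] For every active $\phi:a\to b$ and $f\in\cW_a$, there is an initial morphism $r:\circledast_{\phi}f\to g$ to an object of $\cW_b$.
\item[(R2)] For every such $r$, every operation $\psi:b\to c$ and every $w\in\cW_c$, the map $\Map(\circledast_{\psi}r,w)$ is an equivalence.
\end{itemize}
\end{corollary}

Finally, we give examples in which the adjoints do not exist. Let ${\rm Acc}$ be the $(\infty,2)$-category of accessible $\infty$-categories and accessible functors, with its Cartesian $\cO$-monoidal structure. An $\cO$-monoidal $\infty$-category $\cC$ is \emph{presentably $\cO$-monoidal} if each $\cC_b$, $b\in\cO$, is presentable and each product $\otimes_{\phi}$ preserves small colimits in each variable. Such a $\cC$ is an $\cO$-monoidale in ${\rm Acc}$.

\begin{proposition}\label{prop:accessible}
If $\cC$ is presentably $\cO$-monoidal, then ${\rm Acc}(\cC,\cC)^{\otimes}_{\bullet}$ is a duoidal $\infty$-category.
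\end{proposition}

\begin{proof}
Let $\phi:a\to b$ be an operation and $f=(f_i)$ a family of accessible endofunctors of the $\cC_{a_i}$. Choose a regular cardinal $\kappa$ such that each $\cC_{a_i}$ is $\kappa$-accessible and each $f_i$ preserves $\kappa$-filtered colimits. Let $\cK$ be the product of the subcategories of $\kappa$-compact objects. The functor $p=\otimes_{\phi}\circ\prod_if_i$ preserves $\kappa$-filtered colimits, so it is left Kan extended from $\cK$. Hence its left Kan extension $g$ along $\otimes_{\phi}$ exists and is given by the small colimit
\[ g(y)=\mathop{\rm colim}_{k\in\cK,\ \otimes_{\phi}k\to y}p(k). \]
Choose $\lambda$ such that $\cC_b$ is $\lambda$-accessible and the objects of $\otimes_{\phi}(\cK)$ are $\lambda$-compact. Then $g$ is left Kan extended from the $\lambda$-compact objects, so it is accessible. This proves (K1).

For (K2), let $\phi=(\phi_j)$ be active, and construct $\cK_j$, $p_j$, $g_j$ with a common $\kappa$. Since $\otimes_{\psi}$ preserves colimits in each variable, $\otimes_{\psi}(g_j(y_j))_j$ is the colimit of $\otimes_{\psi}\circ\prod_jp_j$ over the product of the indexing categories above. This product is the comma category of $\prod_j\cK_j\to\prod_j\cC_{b_j}$ over $(y_j)$. The functor $\otimes_{\psi}\circ\prod_jp_j$ is left Kan extended from $\prod_j\cK_j$. Thus $\otimes_{\psi}\circ\prod_jg_j$ is its left Kan extension along $\prod_j\otimes_{\phi_j}$, which implies (K2).
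\end{proof}

If $\cO^{\otimes}=E_k$ with $1\le k\le\infty$ and $\cC$ is not contractible, then $\cC$ is not a map monoidale. Indeed, the unit $*\to\cC$ is a left adjoint only if the unit object is initial, and then every object is initial.

\part{Embeddings into endomorphisms of map monoidales}

In this part we start from a duoidal $\infty$-category and construct a map monoidale. Composition makes the $\infty$-category a module over itself, and the module endomorphisms recover it. However, the $\cO$-monoidal products are only oplax compatible with the module structure. We first make them strictly natural. We then pass to correspondences, where they acquire right adjoints.

\section{Equipments and map monoidales}\label{sec:equipments}

In this section we reduce the construction of map monoidales to that of algebras in monoidal equipments.

A \emph{double $\infty$-category} is a simplicial $\infty$-category $\bX_{\bullet}$ satisfying the Segal condition. Morphisms of $\bX_0$ are called vertical arrows, objects of $\bX_1$ horizontal arrows, and morphisms of $\bX_1$ cells. A \emph{companion} of a vertical arrow $v:x\to y$ is a horizontal arrow $F:x\to y$ with cells $\id_x\to F$ over $(1,v)$ and $F\to\id_y$ over $(v,1)$, whose vertical and horizontal composites are identities. A \emph{conjoint} is a horizontal arrow $G:y\to x$ with cells $\id_x\to G$ over $(v,1)$ and $G\to\id_y$ over $(1,v)$ satisfying the same conditions. We call $\bX$ an \emph{equipment} if the source-target functor $\bX_1\to\bX_0\times\bX_0$ is a Cartesian fibration. This holds if and only if every vertical arrow has a companion and a conjoint \cite{Shulman1,Ruit}.

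\begin{example}\label{ex:corr}
Let $\Corr_n\subset(\cat)_{/[n]^{\op}}$ be the full subcategory of exponentiable fibrations. With base change as simplicial operators, $\Corr_{\bullet}$ is the equipment of $\infty$-categories, functors and correspondences \cite{AF,Ruit}. Each $\Corr_n$ contains the Cartesian fibrations and is closed under fiber products over $[n]^{\op}$. The simplicial operators preserve these products.
\end{example}

For an $(\infty,2)$-category $\cX$ and a functor $j:\cC\to u_1\cX$ of $\infty$-categories, the directed \v{C}ech nerve of $j$ is the double $\infty$-category
\[ \check{C}(j)_n=\funopl([n],\cX)\times_{(u_1\cX)^{n+1}}\cC^{n+1}. \]
We use the case $n=m=1$ of the main theorem of \cite{Loubaton}.

\begin{theorem}[Loubaton]\label{thm:loubaton}
The functor $\check{C}$ is an equivalence from the $\infty$-category of essentially surjective functors $j$ from an $(\infty,1)$-category to an $(\infty,2)$-category onto the $\infty$-category of double $\infty$-categories in which every vertical arrow has a companion.
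\end{theorem}

The Gray tensor products used in \cite{Loubaton} and \cite{Torii4} agree; see \cite[\S1.2]{LR}. The lax and oplax forms of the theorem are exchanged by reversing the $2$-morphisms of $\cX$.

An $\cO$-monoid $\bG$ in equipments determines a simplicial $\cO$-monoidal $\infty$-category $\bG^{\otimes}_{\bullet}$, whose simplicial operators are strong monoidal.

\begin{proposition}\label{prop:equipment}
Let $\bG$ be an $\cO$-monoid in equipments, and let $A:\cB\to\bG^{\otimes}_0$ be an $\cO$-algebra. There are an $\cO$-monoidal $(\infty,2)$-category $\cZ$, a map $\cO$-monoidale $A'$ in $\cZ$, and an equivalence of virtual duoidal $\infty$-categories
\[ \End_{\bG^{\otimes}}(A)_{\bullet}\simeq\cZ(A',A')^{\otimes}_{\bullet}. \]
\end{proposition}

\begin{proof}
On both sides of Theorem~\ref{thm:loubaton}, finite products are computed componentwise. So the theorem gives an $\cO$-monoidal $(\infty,2)$-category $\cZ$, a strong $\cO$-monoidal functor $j:\bG_0\to u_1\cZ$, and an equivalence of simplicial $\cO$-monoidal $\infty$-categories
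\[ \bG^{\otimes}_n\simeq\funopl([n],\cZ)^{\otimes}\times_{(u_1\cZ^{\otimes})^{n+1}}(\bG^{\otimes}_0)^{n+1}. \]
Put $A'=jA$. Base change along $A$ gives the stated equivalence.

Each structure morphism of $A'$ has the form $j(v)$ for a vertical arrow $v$, and $v$ has a conjoint $G$. In $\check{C}(j)$ the two cells of the conjoint are $2$-morphisms $\id\Rightarrow G\circ j(v)$ and $j(v)\circ G\Rightarrow\id$. The two conditions on them are the triangle identities. Hence $j(v)$ is a left adjoint.
\end{proof}

\section{The regular representation}\label{sec:regular}

In this section we fix a small duoidal $\infty$-category $D_{\bullet}$ and identify it with the endomorphisms of its free module, in a form suited to correspondences.

First, we recall a symmetry from \cite[\S2.3]{HHLN}. For $\infty$-categories $P$ and $Y$ there is an equivalence
\begin{equation}\label{eq:ortho}
\Map(P,\cocart(Y))\simeq\Map(Y,\cart(P^{\op})),
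\end{equation}
natural in both variables. Both sides unstraighten to the space of curved orthofibrations over $P^{\op}\times Y$. If $H$ on the left corresponds to $F$ on the right, then $H(p)_y\simeq F(y)_p$. Moreover, for a morphism $e$ of $Y$, the functor $F(e)$ preserves Cartesian morphisms if and only if every $H(p\to p')$ preserves the coCartesian morphisms over $e$. Both conditions say that the interpolating morphisms over $e$ are invertible.

We put $L=\Delta^{\op}\times[1]$ and $L'=\Delta^{\op}\times\{1\}$. For $K=L$ or $L'$, we define a simplicial $\infty$-category by
\[ \bF(K)_n=\cart(([n]\times K)^{\op}). \]
It has finite products in each degree, and the simplicial operators preserve them. By (\ref{eq:ortho}),
\begin{equation}\label{eq:points}
\Map(Y,\bF(K)_n)\simeq\Map\bigl([n],\Fun(K,\cocart(Y))\bigr).
\end{equation}

Next, we construct a simplicial map $F:D_{\bullet}\to\bF(L)_{\bullet}$. Write $D(I)$ for the value of $D_{\bullet}$ on a nonempty finite totally ordered set $I$, and put $[i,n]=\{i,\dots,n\}$. Let $\cJ$ be the category of pairs $(n,i)$ with $i\in[n]$, where a morphism $(n',i')\to(n,i)$ is a map $\theta:[n]\to[n']$ with $i'\le\theta(i)$. The projection $\cJ\to\Delta^{\op}$ is the Cartesian fibration classified by $[n]\mapsto[n]$. Its Cartesian morphisms are those with $i'=\theta(i)$. Since $\theta$ carries $[i,n]$ into $[i',n']$, the formulas
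\begin{align*}
H(n,i;m,0)&=D_n\times_{D([i,n])}D([m]\star[i,n]),\\
H(n,i;m,1)&=D_n\times_{\cB}D_m
\end{align*}
define a functor from $\cJ\times L$ to $\infty$-operads over $\cB$. The map from the first line to the second is restriction to $[m]$. The projections to $D_n$ are natural.

By the Segal condition,
\[ H(n,i;m,0)\simeq D_n\times_{\cB}D([m]\star\{i\})\simeq D_n\times_{\cB}D_{m+1}. \]
This has two consequences. Each projection $H(n,i;m,e)\to D_n$ is a coCartesian fibration, and Cartesian morphisms of $\cJ$ give pullback squares over $D_{n'}\to D_n$. Thus $H$ straightens to functors
\[ [n]\times L\longrightarrow\cocart(D_n), \]
natural in $[n]\in\Delta$. By the naturality of (\ref{eq:ortho}), these correspond to a simplicial map $F:D_{\bullet}\to\bF(L)_{\bullet}$.

Let $T:\cB\to\bF(L')_0$ correspond to the simplicial object $D_{\bullet}$ of $\cocart(\cB)$. Regard $T$ as a map to $\bF(L')_{\bullet}$ from the constant simplicial object $\cB$. The restriction of $H$ to $L'$ is pulled back from $\cB$. So $F$ lifts to a simplicial map over $\cB$,
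\[ F:D_{\bullet}\longrightarrow\bF^T_{\bullet}:=\bF(L)_{\bullet}\times_{\bF(L')_{\bullet}}\cB. \]
In degree $0$ this is a section $F_0$ of $\bF^T_0$.

\begin{lemma}\label{lem:monoid}
Each $F_n:D_n\to\bF(L)_n$ is a $D_n$-monoid.
\end{lemma}

\begin{proof}
Let $x\in D_n$ lie over $a\simeq(a_k)$, with inert morphisms $x\to x_k$. The functors between the $H(n,i;m,e)$ are maps of $\infty$-operads, so they preserve the coCartesian morphisms over $x\to x_k$. Hence the Segal map $F_n(x)\to\prod_kF_n(x_k)$ preserves Cartesian morphisms over $([n]\times L)^{\op}$. On the fiber at $(i,m,e)$ it is the Segal equivalence $(D_l)_a\simeq\prod_k(D_l)_{a_k}$, where $l=m+1-e$. It is therefore an equivalence.
\end{proof}

\begin{proposition}\label{prop:cayley}
The functor $D_1\to\End_{\bF^T}(F_0)_1$ is an equivalence.
\end{proposition}

\begin{proof}
We compare the spaces of maps over $\cB$ out of an arbitrary $\beta:Y\to\cB$. The simplicial object $\beta^*D_{\bullet}$ is a monoid in $\cocart(Y)$. By (\ref{eq:points}),
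\[ \Map_{/\cB}(Y,\bF^T_n)\simeq\Map\bigl([n],\Fun(\Delta^{\op},\cocart(Y))_{/\beta^*D_{\bullet}}\bigr). \]
For $n=0$, the map $F_0\beta$ corresponds to the restriction map
\[ M_{\bullet}=\beta^*D([\bullet]\star[0])\longrightarrow\beta^*D_{\bullet}. \]
So $\Map_{/\cB}(Y,\End_{\bF^T}(F_0)_1)$ is the space of endomorphisms of $M_{\bullet}$ over $\beta^*D_{\bullet}$.

Now $M_{\bullet}$ is the left action object of $\beta^*D_1$ acting on itself, and maps of action objects are module maps \cite[\S4.2.2]{HA}. This module is free on the final object, with the unit as generator \cite[\S4.2.4]{HA}. Evaluation at the unit therefore identifies its endomorphism space with $\Map_{/\cB}(Y,D_1)$.

The endomorphism attached to $x:Y\to D_1$ is the pullback along $x$ of $H(1,0;\bullet,0)\to H(1,1;\bullet,0)$. In degree $0$ it is composition with $x$, so its value at the unit is $x$, naturally in $x$. Thus the map under consideration is a right inverse of an equivalence.
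\end{proof}

\section{The embedding theorem}\label{sec:embedding}

In this section we transport the regular representation to a monoidal equipment and prove Theorem~\ref{thm:intro-embedding}.

First, we replace fibrations by strict diagrams. Let $S$ be a small $\infty$-category and $Q=[n]^{\op}$. For $X\to S\times Q$ we define $RX:S^{\op}\to(\cat)_{/Q}$ by
\[ RX(s)=\Fun_{/S}(S_{/s},X)\times_{\Fun(S_{/s},Q)}Q, \]
where $Q$ maps to the constant functors. The functor $R$ preserves finite products. It commutes with base change in $Q$ and with restriction to a sieve in $S$. If $X\to S\times Q$ is a Cartesian fibration, then so is $RX(s)\to Q$, being a base change of $\Fun(S_{/s},X)\to\Fun(S_{/s},S\times Q)$.

We put $\bE(K)_n=\Fun(K,\Corr_n)$. Taking $S=K^{\op}$, we obtain simplicial maps
\[ R:\bF(K)_{\bullet}\longrightarrow\bE(K)_{\bullet} \]
which preserve finite products. They commute with restriction from $L$ to $L'$, because $(L')^{\op}$ is a sieve in $L^{\op}$. The next proposition says that $R$ does not change the space of cells with a given boundary.

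\begin{proposition}\label{prop:cells}
For $K=L$ or $L'$, the functor
\[ \bF(K)_1\longrightarrow\bE(K)_1\times_{\bE(K)_0^2}\bF(K)_0^2 \]
is fully faithful.
\end{proposition}

The proof is given in \S\ref{sec:deferred}. We put
\[ \bE^T_{\bullet}=\bE(L)_{\bullet}\times_{\bE(L')_{\bullet}}\cB, \]
where the pullback is taken along $RT$. Then $R$ induces a map $\bF^T_{\bullet}\to\bE^T_{\bullet}$.

\begin{corollary}\label{cor:ff}
The functor $D_1\to\End_{\bE^T}(RF_0)_1$ induced by $RF$ is fully faithful.
\end{corollary}

\begin{proof}
Interchanging limits gives
\[ \End_{\bF^T}(F_0)_1\simeq\bigl(\bF(L)_1\times_{\bF(L)_0^2}\cB\bigr)\times_{(\bF(L')_1\times_{\bF(L')_0^2}\cB)}\cB, \]
and likewise for $\bE^T$. By Proposition~\ref{prop:cells}, $R$ is fully faithful on each of the two terms in parentheses. Fully faithful functors are closed under limits, so the claim follows from Proposition~\ref{prop:cayley}.
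\end{proof}

Next, we introduce the monoidal structure. Let $\cC$ have finite products, let $\cC^{\times}\to{\rm Fin}_*$ be its Cartesian symmetric monoidal structure, and let $\pi:\cC^{\times}\to\cC$ send a tuple to its product. An $\infty$-operad $\cP$ over $\Phi$ maps to ${\rm Fin}_*$ by taking underlying sets. We use two facts.
\begin{itemize}
\item[(C1)] Composition with $\pi$ identifies the functors $\cP\to\cC^{\times}$ over ${\rm Fin}_*$ which preserve inert morphisms with the $\cP$-monoids in $\cC$. This is natural in $\cP$ and in functors preserving finite products. See \cite[Proposition~2.4.1.7]{HA} for symmetric $\infty$-operads and \cite[\S5]{CH} in general.
\item[(C2)] For $x\in\cC^{\times}_{\langle k\rangle}$ and $y\in\cC^{\times}_{\langle1\rangle}$, the functor $\pi$ identifies the space of active morphisms $x\to y$ with $\Map_{\cC}(\pi x,\pi y)$.
\end{itemize}

By Lemma~\ref{lem:monoid}, $RT$ is an $\cO$-monoid. By (C1) it lifts to an algebra $\cB\to\bE(L')_0^{\times}$. Using this algebra and its degeneracies, we define
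\[ \bG^{\otimes}_n=\bE(L)_n^{\times}\times_{\bE(L')_n^{\times}}\cB. \]

\begin{lemma}\label{lem:G}
The simplicial object $\bG^{\otimes}_{\bullet}$ comes from an $\cO$-monoid in equipments.
\end{lemma}

\begin{proof}
Put $\bX=\bE(L')$. This is an equipment, since $\Fun(\Delta^{\op},-)$ preserves limits and Cartesian fibrations. We have $\bE(L)_n=\Fun([1],\bX_n)$, and restriction to $L'$ is the target functor.

For any $\cC$ with finite products, $\Fun([1],\cC)^{\times}$ is the fiberwise arrow category of $\cC^{\times}\to{\rm Fin}_*$. So the target functor $\Fun([1],\cC)^{\times}\to\cC^{\times}$ is a coCartesian fibration. A morphism is coCartesian exactly when its source component is coCartesian over ${\rm Fin}_*$. It follows that $\bG^{\otimes}_n$ is an $\cO$-monoidal $\infty$-category. Its fiber over $b\in\cO$ is the slice of $\bX_n$ over the degeneracy of $RT(b)$. The simplicial operators of $\bX$ preserve finite products, so those of $\bG^{\otimes}_{\bullet}$ are strong $\cO$-monoidal.

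It remains to see that these slices form an equipment for each $b$. They satisfy the Segal condition because slices commute with limits. Their source-target functor is a Cartesian fibration because a slice of a Cartesian fibration is again one \cite[Proposition~2.4.3.1]{HTT}.
\end{proof}

\begin{theorem}\label{thm:embedding}
For every small duoidal $\infty$-category $D_{\bullet}$, there are an $\cO$-monoidal $(\infty,2)$-category $\cZ$, a map $\cO$-monoidale $A$ in $\cZ$, and an embedding
\[ D_{\bullet}\longrightarrow\cZ(A,A)^{\otimes}_{\bullet}. \]
\end{theorem}

\begin{proof}
Each $RF_n:D_n\to\bE(L)_n$ is a $D_n$-monoid, by Lemma~\ref{lem:monoid}. By (C1) and its naturality, $RF$ lifts to a simplicial map $D_{\bullet}\to\bE(L)^{\times}_{\bullet}$, compatibly with the lift of $RT$. We obtain a map of simplicial $\infty$-operads over $\cB$,
\[ D_{\bullet}\longrightarrow\bG^{\otimes}_{\bullet}, \]
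whose composite with $\pi:\bG^{\otimes}_{\bullet}\to\bE^T_{\bullet}$ is $RF$. In degree $0$ it is an $\cO$-algebra $A:\cB\to\bG^{\otimes}_0$. Since $D_0=\cB$, it factors through a map of virtual duoidal $\infty$-categories
\[ \iota:D_{\bullet}\longrightarrow\End_{\bG^{\otimes}}(A)_{\bullet}. \]

Consider the composite
\[ D_1\stackrel{\iota_1}{\longrightarrow}\End_{\bG^{\otimes}}(A)_1\stackrel{\pi}{\longrightarrow}\End_{\bE^T}(RF_0)_1. \]
It is fully faithful by Corollary~\ref{cor:ff}. Let $\phi$ be an operation. Mapping spaces in a pullback are pullbacks of mapping spaces, so (C2) shows that $\pi$ is an equivalence on the spaces $\Map^{\phi}$. Hence so is $\iota_1$. In an $\infty$-operad over $\cB$, every space $\Map^{\chi}$ is a product of mapping spaces over operations. As $\iota_1$ is a map of $\infty$-operads, it is fully faithful.

By Lemma~\ref{lem:G} and Proposition~\ref{prop:equipment}, the target of $\iota$ is the endomorphism duoidal $\infty$-category of a map $\cO$-monoidale.
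\end{proof}

Together with Corollary~\ref{cor:reflective}, this gives the promised characterization.

\begin{corollary}\label{cor:characterization}
A small virtual duoidal $\infty$-category is a coCartesian $(\Delta^{\op},\cO)$-duoidal $\infty$-category if and only if it is equivalent to $\cW^{\otimes}_{\bullet}$, for some map $\cO$-monoidale $A$ and some composition-closed $\cW\subset\cZ(A,A)$ satisfying {\rm (R1)} and {\rm (R2)}.
\end{corollary}

\section{Normal duoidal $\infty$-categories}\label{sec:normal}

In this section we show that the embedding in Theorem~\ref{thm:embedding} cannot always be strong. We assume that $\cO^{\otimes}$ is a symmetric $\infty$-operad which is \emph{reduced}, meaning that $\cO$ and the space of nullary operations are contractible. This includes $E_k$ for $1\le k\le\infty$. Let $\nu$ be the nullary operation.

A duoidal $\infty$-category $D_{\bullet}$ is \emph{normal} if $s_0:\cB\to D_1$ carries $\nu$ to a coCartesian morphism. This says that the map from the $\cO$-monoidal unit to the unit for composition is invertible. We say that $D_{\bullet}$ has \emph{invertible interchange} if all its simplicial operators preserve coCartesian morphisms.

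\begin{theorem}\label{thm:normal}
For a normal duoidal $\infty$-category $D_{\bullet}$, the following are equivalent.
\begin{enumerate}
\item $D_{\bullet}$ has invertible interchange.
\item $D_{\bullet}\simeq\cZ(A,A)^{\otimes}_{\bullet}$ for some map $\cO$-monoidale $A$.
\item $D_{\bullet}$ has a strong embedding into $\cZ(A,A)^{\otimes}_{\bullet}$ for some map $\cO$-monoidale $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $D_{\bullet}$ is an $\cO$-monoid in double $\infty$-categories whose $0$th term is contractible. These are equipments, so Proposition~\ref{prop:equipment}, applied to the identity section of $D_0$, gives (2). Clearly (2) implies (3).

Assume (3), and write $N_{\bullet}=\cZ(A,A)^{\otimes}_{\bullet}$ and $u=\mu_{\nu}$. Since the embedding is strong, $N_{\bullet}$ is normal. Under (\ref{eq:maps}), $s_0(\nu)$ is the identity $2$-morphism of $u$. As it is coCartesian, its mate, the counit $uu^R\Rightarrow\id$, is invertible.

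Let $\phi$ be an operation of positive arity. We claim that $\mu_{\phi}$ is an equivalence. Inserting $\nu$ in all inputs of $\phi$ but the first gives the identity operation, because $\cO$ is contractible. Hence $\mu_{\phi}$ is a left inverse of $k=\phi_*(\id,u,\dots,u)$. On the other hand, $\phi_*(\id,u^R,\dots,u^R)$ is a right inverse of $k$. So $k$ and $\mu_{\phi}$ are equivalences.

It follows that a morphism of $N_1$ over $\phi$ is coCartesian exactly when its $2$-morphism is invertible. The simplicial operators act by pasting such $2$-morphisms and inserting identities. They therefore preserve coCartesian morphisms over $\phi$. Over $\nu$, normality shows that every coCartesian morphism of $N_n$ is equivalent to the degeneracy of $\nu$, and degeneracies of $\nu$ are preserved as well. The simplicial operators are maps of $\infty$-operads, so they preserve all coCartesian morphisms.

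Finally, the embedding preserves coCartesian morphisms, and it reflects them because it is fully faithful. This gives (1).
\end{proof}

\begin{example}
We use a variant of the tropical example of \cite{SS}. The poset $\mathbb{N}$ is symmetric monoidal under $\max$, with unit $0$. Addition is lax symmetric monoidal, since
\[ \max(a+b,c+d)\le\max(a,c)+\max(b,d). \]
By restriction we obtain a normal $(\Delta^{\op},E_k)$-duoidal $\infty$-category for each $1\le k\le\infty$. The inequality is strict for $a=d=1$ and $b=c=0$. So this duoidal category embeds in the endomorphisms of a map monoidale, but it has no strong embedding of this kind.
\end{example}

\begin{remark}
The obstruction above uses the nullary operation. We do not know whether the embedding in Theorem~\ref{thm:embedding} can always be chosen to preserve the products of positive arity.
\end{remark}

\section{Proof of Proposition~\ref{prop:cells}}\label{sec:deferred}

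In this section we identify the effect of $R$ on mapping spaces with restriction along a localization. Let $S$ be a small $\infty$-category, and let $Q$ be $[0]$ or $[1]^{\op}$.

By \cite[\S7]{GHN}, Cartesian unstraightening ${\rm Un}:\Fun(S^{\op},\cat)\to(\cat)_{/S}$ is given by the coend ${\rm Un}(E)\simeq\int^{s}S_{/s}\times E(s)$. It therefore has the right adjoint $X\mapsto\Fun_{/S}(S_{/-},X)$. Slicing over the constant diagram at $Q$, we obtain an adjunction
\[ {\rm Un}:\Fun(S^{\op},(\cat)_{/Q})\rightleftarrows(\cat)_{/S\times Q}:R. \]
We write $\widetilde{X}={\rm Un}(RX)$, and $\epsilon:\widetilde{X}\to X$ for the counit. On the fiber at $s\in S$, the counit evaluates a section at $\id_s$. The formation of $\epsilon$ commutes with base change in $Q$. Let $V_X$ be the class of morphisms of $\widetilde{X}$ which lie in a fiber over $Q$ and are inverted by $\epsilon$.

\begin{lemma}\label{lem:localization}
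If $X\to S\times Q$ is a Cartesian fibration, then $\epsilon$ exhibits $X$ as the localization of $\widetilde{X}$ at $V_X$.
\end{lemma}

\begin{proof}
The projection $p:X\to S$ is a Cartesian fibration whose Cartesian morphisms lie over identities of $Q$. So $X$ is the unstraightening of a functor $S^{\op}\to(\cat)_{/Q}$. The unit of the adjunction gives a map $\eta:X\to\widetilde{X}$ of Cartesian fibrations over $S$, with $\epsilon\eta\simeq\id$. On the fiber at $s$, it sends $x$ to the $p$-Cartesian section $S_{/s}\to X$ with value $x$ at $\id_s$.

Since $S_{/s}$ is weakly contractible, $RX(s)$ is a full subcategory of $\Fun_{/S}(S_{/s},X)$. Since $\id_s$ is final, a $p$-Cartesian section is a $p$-right Kan extension of its restriction to $\{\id_s\}$. By \cite[Proposition~4.3.2.17]{HTT}, $\eta_s$ is thus a fully faithful right adjoint of $\epsilon_s$.

As $\eta$ preserves Cartesian morphisms, it is fully faithful, and it has a left adjoint $\lambda$ relative to $S$ \cite[Proposition~7.3.2.6]{HA}. Hence $\lambda$ is a localization at the unit morphisms $\gamma\to\eta\lambda\gamma$. These are the units of the fiberwise adjunctions $\epsilon_s\dashv\eta_s$, so $\epsilon$ inverts them. It follows that $\epsilon\simeq\epsilon\eta\lambda\simeq\lambda$. It also follows that the unit morphisms lie over identities of $Q$, so they belong to $V_X$. Since $\epsilon$ inverts all of $V_X$, the lemma follows.
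\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Take $S=K^{\op}$ and $Q=[1]^{\op}$. Let $X$ and $X'$ be Cartesian fibrations over $S\times Q$, with restrictions $X_q$ and $X'_q$ over $S\times\{q\}$. By adjunction,
\[ \Map(RX,RX')\simeq\Map_{/S\times Q}(\widetilde{X},X'), \]
and under this equivalence $R$ acts by precomposition with $\epsilon$. So we must show that the square
\[ \xymatrix{
\Map_{/S\times Q}(X,X')\ar[r]^-{\epsilon^*}\ar[d]&\Map_{/S\times Q}(\widetilde{X},X')\ar[d]\\
\prod_{q}\Map_{/S}(X_q,X'_q)\ar[r]^-{\epsilon^*}&\prod_{q}\Map_{/S}(\widetilde{X}_q,X'_q)
} \]
is a pullback. By Lemma~\ref{lem:localization}, both horizontal maps are inclusions of components. The upper image consists of the functors which invert $V_X$. The lower image consists of the pairs of functors which invert $V_{X_0}$ and $V_{X_1}$, respectively. By definition $V_X=V_{X_0}\cup V_{X_1}$. Hence the upper image is the preimage of the lower one, and the square is a pullback.
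\end{proof}

\end{document}
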